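\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Spin bordism, clasped surfaces and the $Y_2$--equivalence]
{Spin bordism, clasped surfaces\\ and the $Y_2$--equivalence of three--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{3--manifold, $Y_2$--equivalence, spin bordism, Rochlin function}

\begin{abstract}
We give a short proof of Massuyeau's theorem that closed oriented $3$--manifolds are classified, up to $Y_2$--equivalence, by their homology, spin structures, linking pairing, cohomology rings and Rochlin function. We show that the surgery relation and the list of invariants both describe spin bordism of signature zero over the classifying space of the first homology group.
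\end{abstract}

\maketitle

\section{Introduction}

The finite type theory of Goussarov and Habiro \cite{Goussarov,Habiro,GGP} comes with a sequence of finer and finer surgery relations between $3$--manifolds, the $Y_k$--equivalences; see \cite{Survey} for a survey. For closed manifolds, the first two are understood in classical terms. The $Y_1$--equivalence is classified by the homology and the linking pairing, after Matveev \cite{Matveev}. The $Y_2$--equivalence was classified by Habiro for homology spheres \cite{Habiro}, and by Massuyeau in general \cite{Mas}.

\emph{The purpose of this paper is to give a simpler proof of Massuyeau's classification.} We first introduce the invariants that it involves. Let $M$ be a closed oriented $3$--manifold. Its spin structures form an affine space $\Spin(M)$ over $H^1(M;\Z_2)$. The \emph{Rochlin function}
$$R_M\colon \Spin(M)\longrightarrow \Z_{16}$$
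sends $\sigma$ to the signature modulo $16$ of any compact spin $4$--manifold bounded by $(M,\sigma)$. We write $\lambda_M$ for the linking pairing on $\Tors H_1(M)$. Each spin structure $\sigma$ refines it to a \emph{linking quadratic function} $q_{M,\sigma}\colon \Tors H_1(M)\to\Q/\Z$, whose definition is recalled in Section \ref{subsec:invariants} and which satisfies
\begin{equation}\label{eq:polar}
q_{M,\sigma}(x_1+x_2)-q_{M,\sigma}(x_1)-q_{M,\sigma}(x_2)=\lambda_M(x_1,x_2).
\end{equation}
For $n\geq 0$, with $\Z_0=\Z$, the cohomology ring with coefficients in $\Z_n$ is encoded by the form
$$u_M^{(n)}(y_1,y_2,y_3)=\langle y_1\cup y_2\cup y_3,[M]\rangle\in\Z_n,\qquad y_i\in H^1(M;\Z_n).$$
Lastly, the transpose of a homomorphism $\psi\colon H_1(M)\to H_1(M')$ is denoted by $\psi^{(n)}\colon H^1(M';\Z_n)\to H^1(M;\Z_n)$.

\begin{theorem}[Massuyeau]\label{th:plain}
Let $M$ and $M'$ be closed connected oriented $3$--manifolds. They are $Y_2$--equivalent if, and only if, one can find an isomorphism $\psi\colon H_1(M)\to H_1(M')$ and a bijection $\Psi\colon\Spin(M')\to\Spin(M)$ with the following properties.
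\begin{itemize}
\item[\rm(a)] $\lambda_M=\lambda_{M'}\circ(\psi\times\psi)$ on $\Tors H_1(M)\times\Tors H_1(M)$.
\item[\rm(b)] $u^{(n)}_{M'}=u^{(n)}_M\circ(\psi^{(n)}\times\psi^{(n)}\times\psi^{(n)})$ for all $n\geq 0$.
\item[\rm(c)] $R_{M'}=R_M\circ\Psi$.
\item[\rm(d)] $\Psi$ is affine over $\psi^{(2)}$, and $q_{M,\Psi(\sigma')}=q_{M',\sigma'}\circ\psi$ on $\Tors H_1(M)$ for all $\sigma'\in\Spin(M')$.
\end{itemize}
\end{theorem}

Theorem \ref{th:plain} is a quick consequence of its spin version. In the next statement, the equivalence of (i) and (iii) is \cite[Theorem 1.2 and Remark 5.1]{Mas}. Our proof consists in inserting (ii) between them.

\begin{theorem}\label{th:spin}
Let $(M,\sigma)$ and $(M',\sigma')$ be closed connected spin $3$--manifolds, and let $\psi\colon H_1(M)\to H_1(M')$ be an isomorphism. Set $H=H_1(M)$ and $X=K(H,1)$. Let $f\colon M\to X$ and $f'\colon M'\to X$ induce the identity and $\psi^{-1}$, respectively, on $H_1$. The following are equivalent.
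\begin{itemize}
\item[\rm(i)] $\psi$ is induced by a $Y_2$--equivalence from $M$ to $M'$ which carries $\sigma$ to $\sigma'$.
\item[\rm(ii)] $(M,\sigma,f)$ and $(M',\sigma',f')$ are spin bordant over $X$, and $R_M(\sigma)=R_{M'}(\sigma')$.
\item[\rm(iii)] Property {\rm(b)} of Theorem \ref{th:plain} holds, $q_{M,\sigma}=q_{M',\sigma'}\circ\psi$ on $\Tors H$, and
$$R_{M'}(\sigma'+y')=R_M\big(\sigma+\psi^{(2)}(y')\big)\quad\text{for all } y'\in H^1(M';\Z_2).$$
\end{itemize}
\end{theorem}

The geometric idea is the following. A bordism as in (ii) can be turned into a succession of surgeries along two--component links, whose components are null-homologous and $0$--framed and have linking number one. Such a link bounds two surfaces which meet in a single clasp. When both surfaces have genus one, the surgery is precisely a $Y_2$--move, and two handle slides reduce higher genus to lower genus. On the algebraic side, the invariants in (iii) push a bordism class down the skeleta of $X$ until nothing is left.

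Let us compare this with earlier work. The proof in \cite{Mas}, which is the only one we know of, has four ingredients:
\begin{itemize}
\item the spin refinement of Matveev's theorem \cite{MasSpin}, strengthened so as to realize a prescribed isomorphism, which rests on the stable classification of even lattices;
\item a surgery map on a group of graphs colored by the homology of the frame bundle, which is well defined by the calculus of claspers carried out in \cite{MM};
\item formulas for the variation of the invariants under a $Y_1$--move;
\item the identification of the group of graphs with a pull-back of trivectors and cubic functions.
\end{itemize}
None of them is used here. About claspers we need only their definition. Apart from basic algebraic topology and handle theory, we rely on three textbook facts.
\begin{itemize}
\item[(F1)] The spin bordism groups $\Omega_0,\Omega_1,\Omega_2,\Omega_3$ are $\Z,\Z_2,\Z_2,0$. The non-bounding spin circle generates $\Omega_1$, and its square generates $\Omega_2$. The $K3$ surface is spin and has signature $-16$ \cite{Kirby}.
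\item[(F2)] The Rochlin function of the $3$--torus is $8$ on the product of three non-bounding circles, and $0$ on the seven other spin structures \cite[Chapter V]{Kirby}.
\item[(F3)] An even unimodular symmetric form over $\Z$ of signature zero is a direct sum of copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ \cite[Chapter V]{Serre}.
\end{itemize}

Our model is a theorem of Cochran, Gerges and Orr \cite[Theorem 3.1]{CGO}. They show that $(\pm1)$--surgeries on null-homologous knots, oriented bordism over $K(H,1)$, and the linking pairing together with the cohomology rings, all define the same relation. Theorem \ref{th:spin} is a spin counterpart of this, and Lemma \ref{lem:H3} is one of their implications. Bordism over $K(H,1)$ also appears in the finite type theory of Cochran and Melvin \cite{CM}. Spin bordism in dimension three has been described for any space by Brumfiel and Morgan \cite{BM}, and computed for various finite Abelian groups in \cite{GOPWW}. Proposition \ref{prop:complete} is a result of the same kind, which we prove directly. The tubing argument of Lemma \ref{lem:clasp} goes back to Cochran \cite{Cochran}, and for links in $S^3$ that lemma is contained in \cite{AADG}. The genus reduction of Lemma \ref{lem:pair} is a relative of Habiro's zip construction \cite{Habiro} and of the refinement of gropes by Conant and Teichner \cite{CT}. What appears to be new is Proposition \ref{prop:trivial}, together with the resulting description (ii) of the $Y_2$--equivalence.

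Section \ref{sec:review} recalls the $Y_2$--move and introduces admissible links. In Section \ref{sec:surfaces}, we decompose the surgery along an admissible link of signature zero into $Y_2$--moves. In Section \ref{sec:bordism}, we show that the invariants above detect spin bordism over $K(H,1)$. The two theorems are deduced in Section \ref{sec:proofs}, and one homological computation is left to an appendix.

Throughout, manifolds are smooth, compact and oriented, diffeomorphisms respect orientations, and homology is integral unless other coefficients are shown. The letter $M$ denotes a closed connected $3$--manifold.

\section{Review of the $Y_2$--move}\label{sec:review}

\subsection{$Y$--graphs and $H$--graphs}

A \emph{$Y$--graph} in $M$ is a vertex joined by three framed edges to three framed knots $L_1,L_2,L_3$, its \emph{leaves}. Its \emph{surgery link} is made of the leaves and of $0$--framed Borromean rings $C_1,C_2,C_3$ placed at the vertex, the ring $C_i$ being stretched along the $i$--th edge so as to go once around $L_i$.

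An \emph{$H$--graph} has four leaves and two such vertices, joined by a middle edge. It is converted into two $Y$--graphs by cutting that edge and inserting two $0$--framed leaves which form a small Hopf link. Surgery along the resulting twelve--component link is a \emph{$Y_2$--move}. A \emph{$Y_2$--equivalence} is a finite sequence of $Y_2$--moves, inverses of such moves, and diffeomorphisms. (Allowing all connected graph claspers with at least two vertices gives the same relation \cite{Habiro,GGP}.)

Two framed links in a handlebody $V\subset M$ are \emph{equivalent}, written $\sim$, if they are related inside $V$ by isotopies, handle slides, and insertions or deletions of a \emph{cancelling pair}, that is, of a framed knot together with its $0$--framed meridian. The two surgered manifolds are then related by a diffeomorphism which is the identity outside $V$. In each use below, $V$ is a regular neighborhood of the graph or of the surfaces that we start from.

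A \emph{surface} in $M$ will be embedded, connected and orientable, with one boundary component. This boundary is given the framing tangent to the surface, which is its $0$--framing. The following description of a $Y$--graph is standard; compare \cite[Proposition 2.7]{Habiro}, \cite[Section 2.6]{MasSpin} and \cite{CT}.

\begin{lemma}\label{lem:Y}
The surgery link of a $Y$--graph is equivalent to $\partial F\cup L_3$, where $F$ is a surface of genus one which $L_3$ meets transversely in one point. Conversely, every genus one surface pierced once by a framed knot arises in this way.
\end{lemma}

\begin{proof}
Draw the Borromean rings so that $C_3$ bounds a standard disk with two bands, and $C_1,C_2$ encircle one band each. This surface has a finger along the third edge, pierced by $L_3$. For $i=1,2$, the disk spanned by $C_i$ is crossed only by the $i$--th band and by $L_i$. Slide the band over $L_i$ to take it out of this disk, and delete the cancelling pair $L_i\cup C_i$. We are left with $L_3$ and the boundary of a surface $F$, whose bands are the standard ones summed with the framed knots $L_1$ and $L_2$.

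Any genus one surface is a disk with two bands, each of which is a standard band summed with some framed knot. Hence the construction can be reversed.
\end{proof}

\subsection{Admissible links}\label{subsec:admissible}

Let $L\subset M$ be a framed link whose components are null-homologous, and let $\Lambda$ be its linking matrix. Attaching $2$--handles to $M\times[0,1]$ along $L$ gives the \emph{trace} $W_L$, a bordism from $M$ to the surgered manifold $M_L$. We have
\begin{equation}\label{eq:trace}
H_1(W_L)=H_1(M),\qquad H_1(M_L)\cong H_1(W_L)\oplus\coker\Lambda,
\end{equation}
where the inclusion $M_L\subset W_L$ induces the first projection. Moreover, $H_2(W_L)$ is the direct sum of $H_2(M)$ and of a free group spanned by capped Seifert surfaces, and the intersection form is $0\oplus\Lambda$. The same holds with $\Z_2$ coefficients. So $W_L$ has the signature of $\Lambda$, and it is spin exactly when $\Lambda$ is even.

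We call $L$ \emph{admissible} if, in addition, $\Lambda$ is even and unimodular. In this case $W_L$ is spin and both of its ends include isomorphically on $H_1$. Passing through $W_L$, we obtain bijections
$$\Phi_L\colon H_1(M)\longrightarrow H_1(M_L),\qquad \Theta_L\colon\Spin(M)\longrightarrow\Spin(M_L),$$
and $\Theta_L^{-1}$ is affine over $\Phi_L^{(2)}$.

Suppose that $L$ lies in a handlebody $V$. Then $H_1(M\setminus V)$ maps onto $H_1(M)$, and $W_L$ contains $(M\setminus V)\times[0,1]$. Therefore $\Phi_L$ is the unique homomorphism compatible with the inclusions of $M\setminus V$, and $\Theta_L(\sigma)$ is the unique spin structure which agrees with $\sigma$ on $M\setminus V$. In particular, equivalent admissible links induce the same bijections. These two properties are also the ones that define the action of a $Y_2$--move on homology and on spin structures \cite[Section 2.2]{Mas}.

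We say that an admissible link $L$ is \emph{$Y_2$--trivial} if some $Y_2$--equivalence from $M$ to $M_L$ induces both $\Phi_L$ and $\Theta_L$.

\section{Clasped surfaces and surgery}\label{sec:surfaces}

The aim of this section is the following result.

\begin{proposition}\label{prop:trivial}
An admissible link whose linking matrix has signature zero is $Y_2$--trivial.
\end{proposition}

\subsection{Chains of surfaces}

Two surfaces $F,F'$ are \emph{clasped} if they meet transversely in a single arc, with one end on $\partial F$ and the other on $\partial F'$. A \emph{chain} is a sequence of surfaces $F_1,\dots,F_k$ in which consecutive terms are clasped and all other pairs are disjoint. Its regular neighborhood is a handlebody. We set
$$\langle F_1,\dots,F_k\rangle=\partial F_1\cup\dots\cup\partial F_k,$$
and we use the symbol $\sqcup$ between two such framed links when the chains themselves are disjoint. The link $\langle F,F'\rangle$ is admissible, and it is a cancelling pair if $F$ or $F'$ is a disk.

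\begin{lemma}[Breaking a chain]\label{lem:break}
For any chain of four surfaces,
$$\langle F_1,F_2,F_3,F_4\rangle\ \sim\ \langle F_1,F_2\rangle\sqcup\langle F_1^+\natural F_3,F_4\rangle .$$
Here $F_1^+\natural F_3$ is obtained by joining a parallel copy of $F_1$ to $F_3$ with a band, and $F_2$ has been shrunk on the right-hand side.
\end{lemma}

\begin{proof}
Let $F_1^+$ be a nearby parallel copy of $F_1$. The surfaces $F_1$, $F_1^+$ and $F_3$ meet $F_2$ in disjoint arcs $c$, $c^+$ and $c_3$, each running from $\partial F_2$ to an interior point. Join the inner ends of $c^+$ and $c_3$ by an arc $\gamma\subset F_2$ such that $c^+\cup\gamma\cup c_3$ cuts off from $F_2$ a disk $\Delta$ disjoint from $c$. Thicken $\gamma$, perpendicularly to $F_2$, into a band from $\partial F_1^+$ to $\partial F_3$. This defines $F_1^+\natural F_3$, whose framed boundary is the result of sliding $\partial F_3$ over $\partial F_1$.

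The new surface meets $F_2$ exactly in $c^+\cup\gamma\cup c_3$, and its boundary misses $F_2$. So we can isotope $\partial F_2$ across $\Delta$ without meeting any other component. After a neighborhood of $\Delta$ has been removed from $F_2$ in this way, the two chains are disjoint.
\end{proof}

\begin{lemma}[Cutting a surface]\label{lem:cut}
Let $F,F'$ be clasped. Cut $F'$, along an arc $\delta$ disjoint from $F$, into two surfaces $F_1$ and $F_2$, where $F_1$ contains the clasp. Then there is a disk $D$ such that
$$\langle F,F'\rangle\ \sim\ \langle F,F_1,D,F_2\rangle .$$
\end{lemma}

\begin{proof}
The surfaces $F_1,F_2$ are obtained by removing a thin strip around $\delta$. Let $D$ be a small disk which meets $F'$ perpendicularly along a diameter that crosses this strip. It is clasped with $F_1$ and with $F_2$. Apply Lemma \ref{lem:break} to the reversed chain $F_2,D,F_1,F$, taking for $\gamma$ the middle part of the diameter. We get $\langle F_2,D\rangle\sqcup\langle F_2^+\natural F_1,F\rangle$. The first pair cancels. The band restores the strip, so the second pair is isotopic to $\langle F',F\rangle$.
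\end{proof}

\subsection{Surgery along a clasped pair}

\begin{lemma}\label{lem:H}
The surgery link of any $H$--graph is equivalent to $\langle F,F'\rangle$ for some clasped surfaces $F,F'$ of genus one. Conversely, every such link is equivalent to the surgery link of an $H$--graph.
\end{lemma}

\begin{proof}
The two leaves inserted in the middle edge bound clasped disks $D,D'$. By Lemma \ref{lem:Y}, applied to both $Y$--graphs, the surgery links of $H$--graphs are, up to equivalence, exactly the links $\langle S,D,D',S'\rangle$ in which $S,S'$ have genus one and $D,D'$ are disks.

By Lemma \ref{lem:break}, such a link is equivalent to $\langle S,D\rangle\sqcup\langle S^+\natural D',S'\rangle$, and the first pair cancels. Conversely, given clasped surfaces $F,F'$ of genus one, apply Lemma \ref{lem:cut} with $F_1$ a small disk around the clasp. The result is a chain with genera $1,0,0,1$.
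\end{proof}

\begin{lemma}\label{lem:pair}
For any clasped surfaces $F,F'$, the link $\langle F,F'\rangle$ is $Y_2$--trivial.
\end{lemma}

\begin{proof}
We use induction on the sum of the genera, for all ambient manifolds at once. If one surface is a disk, the link cancels. If both have genus one, Lemma \ref{lem:H} applies. Otherwise we may assume that $F'$ has genus at least two, and we cut it into surfaces $F_1,F_2$ of positive genus. Lemmas \ref{lem:cut} and \ref{lem:break} give
$$\langle F,F'\rangle\ \sim\ \langle F,F_1,D,F_2\rangle\ \sim\ \langle F,F_1\rangle\sqcup\langle F^+\natural D,F_2\rangle .$$
Each of the two pairs on the right has smaller total genus than $F,F'$. Since they are disjoint, the second is still a clasped pair after surgery along the first. We apply the induction hypothesis to one and then to the other.
\end{proof}

\subsection{Proof of Proposition \ref{prop:trivial}}

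We need one more lemma.

\begin{lemma}\label{lem:clasp}
Two disjoint null-homologous knots $K,K'\subset M$ with linking number $\pm1$ bound clasped surfaces.
\end{lemma}

\begin{proof}
Choose Seifert surfaces $F$ and $F'$. By tubing $F$ along arcs of $K'$ that join consecutive intersection points of opposite signs, arrange that $F\cap K'$ is a single point. Do the same for $F'\cap K$, and make $F$ and $F'$ transverse. Then $F\cap F'$ consists of one arc $c$, joining these two points, and of some circles.

Suppose that there is a circle. One end of $c$ is interior to $F'$, so $F'\setminus c$ is connected. Hence there is an arc $\gamma$ in the interior of $F'$ which runs from one of the circles to an interior point of $c$, and meets $F$ only at its endpoints. By making $\gamma$ go around the inner end of $c$ if necessary, we can have it arrive on whichever side of $c$ we like. So we may assume that $\gamma$ leaves $F$ and returns to it on the same side. Tubing $F$ along $\gamma$ then gives another Seifert surface for $K$. The effect on $F\cap F'$ is to band the circle into $c$. Repeating this removes all the circles.
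\end{proof}

Now let $L$ be admissible, with linking matrix $\Lambda$ of signature zero. Handle slides and changes of orientation realize any integral congruence of $\Lambda$. They keep the components null-homologous, and they do not change the trace, hence neither $\Phi_L$ nor $\Theta_L$. By (F3), we may thus assume that $\Lambda$ is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

The two components in the first block form a $Y_2$--trivial link, by Lemmas \ref{lem:clasp} and \ref{lem:pair}. Every other component has linking number zero with these two, so it bounds a Seifert surface disjoint from them. After surgery along the first block, the other components are therefore still null-homologous, with the same linking matrix. Induction on the number of blocks proves Proposition \ref{prop:trivial}. \qed

\section{Some invariants and spin bordism}\label{sec:bordism}

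In this section, $H$ is a finitely generated Abelian group and $X=K(H,1)$. We write $\Omega_*(-)$ for spin bordism. An element of $\Omega_3(X)$ is the class $\xi=[N,\sigma,f]$ of a closed spin $3$--manifold, not necessarily connected, with a map $f\colon N\to X$.

\subsection{Three families of bordism invariants}\label{subsec:invariants}

We recall the linking quadratic function of \cite{LL,MS}; see also \cite[Section 4]{MasSpin}. Let $K\subset N$ be an oriented framed link whose total homology class $x$ is torsion, and let $K'$ be its parallel. The framing and $\sigma$ give $K$ a spin structure, hence a class $[K]_\sigma\in\Omega_1=\Z_2$. Then
\begin{equation}\label{eq:q}
q_{N,\sigma}(x)=\tfrac12\lk(K,K')+\tfrac12[K]_\sigma\ \in\Q/\Z,
\end{equation}
where the linking number is taken in $\Q$. (The definition is usually given for a knot with $[K]_\sigma=0$. The general formula follows, since band sums preserve both terms and a twist changes each of them by $\frac12$.)

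Let $\beta\colon H^1(X;\Q/\Z)\to H^2(X)$ be the Bockstein homomorphism. For $\chi\in H^1(X;\Q/\Z)=\Hom(H,\Q/\Z)$, the class $\beta\chi$ is torsion. We denote by $x_\chi\in\Tors H_1(N)$ the Poincar\'e dual of $f^*\beta\chi$. The cohomological description of the linking pairing reads
\begin{equation}\label{eq:dual}
\lambda_N(x_\chi,x)=\pm\langle f^*\chi,x\rangle\qquad\text{for all }x\in\Tors H_1(N),
\end{equation}
with a sign that depends only on conventions. We define
\begin{align*}
U_{y_1,y_2,y_3}(\xi)&=u_N^{(n)}(f^*y_1,f^*y_2,f^*y_3) &&\text{for } y_i\in H^1(X;\Z_n),\ n\geq0,\\
Q_\chi(\xi)&=q_{N,\sigma}(x_\chi) &&\text{for }\chi\in H^1(X;\Q/\Z),\\
\rho_y(\xi)&=R_N(\sigma+f^*y)-R_N(\sigma) &&\text{for } y\in H^1(X;\Z_2).
\end{align*}

\begin{lemma}\label{lem:invariance}
These formulas define homomorphisms on $\Omega_3(X)$.
\end{lemma}

\begin{proof}
They are additive under disjoint union. So it is enough to check that they vanish when $(N,\sigma,f)$ bounds a connected spin $4$--manifold $W$ over $X$. For $U$, this holds because $f_*[N]=0$. For $\rho_y$, both $\sigma$ and $\sigma+f^*y$ extend to $W$, so both Rochlin invariants are given by the signature of $W$.

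For $Q_\chi$, represent the pull-back of $\beta\chi$ to $W$ by a connected, oriented, properly embedded $2$--manifold $S$ with non-empty boundary $K$. Trivialize its normal bundle. This frames $K$, and gives a parallel $S'$ disjoint from $S$. It also makes $S$ spin, so $[K]_\sigma=0$. Close up $S$ and $S'$ with rational chains in $N$. The two resulting cycles have intersection number $\pm\lk(K,K')$. This number is zero, because $[S]=0$ in $H_2(W,\partial W;\Q)$. By \eqref{eq:q}, $Q_\chi$ vanishes.
\end{proof}

From \eqref{eq:polar} and \eqref{eq:dual} we also obtain
\begin{equation}\label{eq:bock}
\langle\chi\cup\beta\chi',f_*[N]\rangle=\langle f^*\chi,x_{\chi'}\rangle=\pm(Q_{\chi+\chi'}-Q_\chi-Q_{\chi'})(\xi).
\end{equation}

\subsection{Completeness of the invariants}\label{subsec:complete}

Write $H$ as the direct sum of cyclic groups $\Z_{n_i}$ with generators $e_i$, where $n_i=0$ or $n_i\geq2$. We take $X=\prod_i X_i$ with the product cell structure, where the factors are as follows. If $n_i=0$, then $X_i$ is a circle $a_i$. If $n_i>0$, then $X_i$ is the infinite lens space, with one cell in each dimension. Its cells of dimensions $1$ to $4$ are called $a_i,b_i,c_i,d_i$, and
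$$\partial a_i=0,\qquad \partial b_i=n_ia_i,\qquad \partial c_i=0,\qquad \partial d_i=n_ic_i.$$
For $n_i>0$, let $\chi_i\colon H\to\Q/\Z$ send $e_i$ to $1/n_i$ and the other generators to $0$. Up to sign, $\beta\chi_i$ is represented by the cochain dual to $b_i$.

When a complex $Y$ is obtained from a subcomplex $Z$ by attaching $p$--cells, the bordism sequence of the pair $(Y,Z)$ gives an exact sequence
\begin{equation}\label{eq:exact}
\Omega_3(Z)\longrightarrow\Omega_3(Y)\longrightarrow\bigoplus_{\text{cells}}\Omega_{3-p}.
\end{equation}
The second arrow takes the transverse preimages of the centers of the cells.

\begin{proposition}\label{prop:complete}
A class $\xi\in\Omega_3(X)$ on which all the homomorphisms $U_{y_1,y_2,y_3}$, $Q_\chi$ and $\rho_y$ vanish is zero.
\end{proposition}

\begin{proof}
\emph{Step 1: the $3$--cells.} Represent $\xi$ by a map $f$ from $N$ to the $3$--skeleton. Its image under \eqref{eq:exact}, with $p=3$, is a cellular cycle representing $f_*[N]\in H_3(X)$. By hypothesis and by \eqref{eq:bock}, this class pairs trivially with all the products $y_1\cup y_2\cup y_3$ and $\chi\cup\beta\chi'$. So the cycle is a boundary, by Lemma \ref{lem:H3} of the Appendix. We can make it zero by adding attaching spheres of $4$--cells, which bound in $X$. By \eqref{eq:exact}, we may now assume that $f$ maps $N$ to the $2$--skeleton of $X$.

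\emph{Step 2: the cells $b_i$.} The $2$--skeleton of $X$ is obtained by attaching the cells $b_i$ to the $2$--skeleton $T$ of the torus $\prod_i a_i$. Let $K_i$ be the framed preimage of the center of $b_i$. It is dual to $\pm f^*\beta\chi_i$. We claim that $\lk(K_i,K_i')=0$.

View $a_i\cup b_i$ as the unit disk of $\mathbb C$, with boundary points identified when they have the same $n_i$--th power. Let $f_i\colon N\to a_i\cup b_i$ be the $i$--th component of $f$. Then $K_i=f_i^{-1}(0)$ and $K_i'=f_i^{-1}(\varepsilon)$ for a small $\varepsilon$. The map
$$(f_i/|f_i|)^{n_i}\colon N\setminus K_i\longrightarrow S^1$$
is well defined and has degree $n_i$ on every meridian of $K_i$. In $N\setminus K_i$, the link $K_i'$ is rationally homologous to a combination of meridians whose coefficients add up to $\lk(K_i,K_i')$. So the map has degree $n_i\lk(K_i,K_i')$ on $K_i'$. But it is constant on $K_i'$, which proves the claim.

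Formula \eqref{eq:q} now gives $\frac12[K_i]_\sigma=Q_{\pm\chi_i}(\xi)=0$ in $\Q/\Z$. Thus $[K_i]_\sigma=0$ for every $i$, and $\xi$ comes from $\Omega_3(T)$ by \eqref{eq:exact}.

\emph{Step 3: the torus.} For a set $I$ of one or two indices, define $\tau_I\in\Omega_3(T)$ to be the following product of three spin circles. There is one bounding circle for each $i\in I$, mapped identically to $a_i$. The remaining circles are non-bounding, and are mapped to a point. By (F1), the preimage of the center of the cell $\prod_{i\in I}a_i$ is the generator of $\Omega_{3-|I|}=\Z_2$. Apply \eqref{eq:exact} to the $2$--cells of $T$ and then to its $1$--cells. Since $\Omega_3=0$, we get
$$\xi=\sum_{I\in\mathcal I}\tau_I\ \in\Omega_3(X)$$
for some family $\mathcal I$ of distinct sets.

We have $2\tau_I=0$, because one factor is a non-bounding circle. We also have $n_i\tau_I=0$ in $\Omega_3(X)$ for $i\in I$, because another factor is the class $(0,e_i)$ of $\Omega_1(X_i)=\Omega_1\oplus H_1(X_i)$. Discarding zero terms, we may therefore assume that $n_i$ is even whenever $i\in I\in\mathcal I$. Finally, by (F2),
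$$\rho_y(\tau_I)=\begin{cases}8&\text{if } y(e_i)=1 \text{ for all } i\in I,\\ 0&\text{otherwise.}\end{cases}$$
Suppose that $\mathcal I$ is not empty, and let $I\in\mathcal I$ be minimal for inclusion. Define $y\colon H\to\Z_2$ by setting $y(e_i)=1$ exactly when $i\in I$. Then $\rho_y(\xi)=8$, against the hypothesis. Hence $\mathcal I$ is empty and $\xi=0$.
\end{proof}

\section{Characterization of the $Y_2$--equivalence}\label{sec:proofs}

\subsection{Spin manifolds: proof of Theorem \ref{th:spin}}

Recall that homotopy classes of maps from a connected complex to $X$ correspond to homomorphisms from its first homology group to $H$.

\medskip\noindent
\emph{Proof that} (i) \emph{implies} (ii). It suffices to consider one $Y_2$--move. By Lemma \ref{lem:H}, this is the surgery along an admissible link $L=\langle F,F'\rangle$, with $\psi=\Phi_L$ and $\sigma'=\Theta_L(\sigma)$. The trace $W_L$ is a spin bordism from $(M,\sigma)$ to $(M',\sigma')$. Since $H_1(W_L)=H$, the maps $f$ and $f'$ extend over it. Its signature is zero, so $R_M(\sigma)=R_{M'}(\sigma')$.

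\medskip\noindent
\emph{Proof that} (ii) \emph{implies} (i). Let $W$ be a connected spin bordism over $X$ from $M$ to $M'$. Its signature is congruent to $R_{M'}(\sigma')-R_M(\sigma)=0$ modulo $16$. Taking connected sums with copies of $\pm K3$, we make it zero.

Build $W$ from $M\times[0,1]$ with handles of indices $1$, $2$ and $3$. Attaching the $1$--handles amounts to taking a boundary connected sum with copies of $S^1\times D^3$. The map $\pi_1(M)\to H$ is onto. So, after dragging one foot of each $1$--handle around a loop in $M$, we may assume that the circles $S^1\times\{0\}$ are null-homotopic in $X$. Perform surgery on these circles, with the framings for which the spin structure extends. The result is again a spin bordism over $X$ of signature zero. Each $S^1\times D^3$ has been replaced by $D^2\times S^2$, that is, each $1$--handle by a $2$--handle. We remove the $3$--handles in the same way, regarding them as $1$--handles attached to $M'$.

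Now $W$ is the trace of a framed link $L\subset M$, and $M'=M_L$. Both $H_1(M)$ and $H_1(M')$ map onto $H_1(W)$, and their composites with $H_1(W)\to H$ are the isomorphisms $f_*$ and $f'_*$. Hence both map isomorphically to $H_1(W)$. For $M$, this says that the components of $L$ are null-homologous. For $M'$, it then says by \eqref{eq:trace} that the linking matrix is unimodular. This matrix is even because $W$ is spin, and its signature is zero. Moreover, $\Phi_L=(f'_*)^{-1}f_*=\psi$ and $\Theta_L(\sigma)=\sigma'$. Proposition \ref{prop:trivial} gives (i).

\medskip\noindent
\emph{Proof that} (ii) \emph{is equivalent to} (iii). Both conditions contain the equality $R_M(\sigma)=R_{M'}(\sigma')$, so we assume it. Put
$$\xi=[M',\sigma',f']-[M,\sigma,f]\in\Omega_3(X).$$
By Lemma \ref{lem:invariance} and Proposition \ref{prop:complete}, (ii) holds if, and only if, all the invariants $U$, $Q$ and $\rho$ vanish on $\xi$. On $H^1(X;\Z_n)$, the maps $f^*$ and $f'^*$ are isomorphisms and $f^*=\psi^{(n)}\circ f'^*$. So the vanishing of the $U$'s is property (b), and the vanishing of the $\rho$'s is the condition on Rochlin functions in (iii).

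It remains to see that the $Q_\chi(\xi)$ all vanish exactly when $q_{M,\sigma}=q_{M',\sigma'}\circ\psi$. Let $x_\chi$ and $x'_\chi$ be the torsion classes that $\chi$ defines in $M$ and in $M'$. Since $\lambda_M$ is nondegenerate and every character of $\Tors H$ extends to $H$, formula \eqref{eq:dual} shows that every element of $\Tors H$ is some $x_\chi$. Also,
$$Q_\chi(\xi)=q_{M',\sigma'}(x'_\chi)-q_{M,\sigma}(x_\chi).$$
It is thus enough to check that each of the two conditions implies $x'_\chi=\psi(x_\chi)$ for all $\chi$. If $\psi$ preserves the quadratic functions, then it preserves the linking pairings by \eqref{eq:polar}, and the equality follows from \eqref{eq:dual}. If the $Q$'s vanish on $\xi$, then \eqref{eq:bock} gives $\eta(\psi^{-1}(x'_\chi))=\eta(x_\chi)$ for all $\eta\in\Hom(H,\Q/\Z)$, and the equality follows again. \qed

\subsection{Oriented manifolds: proof of Theorem \ref{th:plain}}

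A $Y_2$--equivalence from $M$ to $M'$ induces an isomorphism $\psi\colon H_1(M)\to H_1(M')$ and a bijection $\Psi\colon\Spin(M')\to\Spin(M)$, affine over $\psi^{(2)}$. For each $\sigma'$, assertion (i) of Theorem \ref{th:spin} holds with $\sigma=\Psi(\sigma')$. Assertion (iii) then gives (b), (c) and (d), and (a) follows from (d) by \eqref{eq:polar}.

Conversely, let $\psi$ and $\Psi$ satisfy (a) to (d). Fix $\sigma'\in\Spin(M')$ and put $\sigma=\Psi(\sigma')$. Properties (b), (c) and (d) give assertion (iii), hence assertion (i). So $M$ and $M'$ are $Y_2$--equivalent. \qed

\begin{remark}
The $Y_2$--equivalence just obtained induces $\psi$. It also induces $\Psi$, because an affine map over $\psi^{(2)}$ is determined by its value at $\sigma'$. This recovers the realization statement \cite[Remark 5.2]{Mas}, from which the classification of complex spin manifolds is deduced in \cite[Section 5.3]{Mas} with the help of \cite{DM}.
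\end{remark}

\section{Appendix}

We keep the notation of Section \ref{subsec:complete}. The following lemma is contained in \cite[Theorem 3.1]{CGO}; we include a proof for completeness.

\begin{lemma}\label{lem:H3}
A class of $H_3(X)$ is zero if it pairs trivially with $\chi\cup\beta\chi'$ for all $\chi,\chi'\in H^1(X;\Q/\Z)$, and with $y_1\cup y_2\cup y_3$ for all $n\geq0$ and $y_1,y_2,y_3\in H^1(X;\Z_n)$.
\end{lemma}

\begin{proof}
Represent the class by a cellular cycle
$$z=\sum_i z_i\,c_i+\sum_{i\neq j}z_{ij}\,a_ib_j+\sum_{i<j<k}z_{ijk}\,a_ia_ja_k,$$
where $z_j=z_{ij}=0$ if $n_j=0$. We show that each of the three sums is a boundary. Cup products of classes that come from distinct factors of $X$ are cross products, so they can be evaluated cell by cell.

The class $\chi_i\cup\beta\chi_i$ takes a value of order $n_i$ on $c_i$, by the ring structure of a lens space. Hence $n_i$ divides $z_i$, and $z_ic_i$ is a multiple of $\partial d_i$.

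For $i\neq j$, the coefficient of $a_ia_j$ in $\partial z=0$ gives $n_jz_{ij}=n_iz_{ji}$. If $n_in_j=0$, this forces $z_{ij}=z_{ji}=0$. Otherwise, $\chi_i\cup\beta\chi_j$ takes the value $\pm z_{ij}/n_i$ on $z$. So $z_{ij}=tn_i$ and $z_{ji}=tn_j$ for some integer $t$, and
$$z_{ij}\,a_ib_j+z_{ji}\,a_jb_i=t\,\partial(b_ib_j).$$

Finally, let $n=\gcd(n_i,n_j,n_k)$. The $i$--th, $j$--th and $k$--th coordinates of $H$, reduced modulo $n$, have a cup product whose value on $z$ is $\pm z_{ijk}\in\Z_n$. So $n$ divides $z_{ijk}$. Now $n_i\,a_ia_ja_k$ is either zero or equal to $\partial(b_ia_ja_k)$, and similarly for $n_j$ and $n_k$. Therefore $z_{ijk}\,a_ia_ja_k$ is a boundary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AADG} J.~Amundsen, E.~Anderson, C.~W.~Davis, D.~Guyer, \emph{The C-complex clasp number of links}, Rocky Mountain J. Math. 50 (2020).

\bibitem{BM} G.~Brumfiel, J.~Morgan, \emph{The Pontrjagin dual of 3-dimensional spin bordism}, arXiv:1612.02860.

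\bibitem{Cochran} T.~Cochran, \emph{Geometric invariants of link cobordism}, Comment. Math. Helv. 60 (1985) 291--311.

\bibitem{CGO} T.~Cochran, A.~Gerges, K.~Orr, \emph{Dehn surgery equivalence relations on 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 131 (2001) 97--127.

\bibitem{CM} T.~Cochran, P.~Melvin, \emph{Finite type invariants of 3-manifolds}, Invent. Math. 140 (2000) 45--100.

\bibitem{CT} J.~Conant, P.~Teichner, \emph{Grope cobordism of classical knots}, Topology 43 (2004) 119--156.

\bibitem{DM} F.~Deloup, G.~Massuyeau, \emph{Quadratic functions and complex spin structures on three-manifolds}, Topology 44 (2005) 509--555.

\bibitem{GGP} S.~Garoufalidis, M.~Goussarov, M.~Polyak, \emph{Calculus of clovers and finite type invariants of 3-manifolds}, Geom. Topol. 5 (2001) 75--108.

\bibitem{Goussarov} M.~Goussarov, \emph{Finite type invariants and $n$-equivalence of 3-manifolds}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999) 517--522.

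\bibitem{GOPWW} M.~Guo, K.~Ohmori, P.~Putrov, Z.~Wan, J.~Wang, \emph{Fermionic finite-group gauge theories and interacting symmetric/crystalline orders via cobordisms}, arXiv:1812.11959.

\bibitem{Habiro} K.~Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000) 1--83.

\bibitem{Kirby} R.~Kirby, \emph{The topology of 4-manifolds}, Lecture Notes in Math. 1374, Springer (1989).

\bibitem{LL} J.~Lannes, F.~Latour, \emph{Forme quadratique d'enlacement et applications}, Ast\'erisque 26 (1975).

\bibitem{MasSpin} G.~Massuyeau, \emph{Spin Borromean surgeries}, Trans. Amer. Math. Soc. 355 (2003) 3991--4017.

\bibitem{Mas} G.~Massuyeau, \emph{Cohomology rings, Rochlin function, linking pairing and the Goussarov--Habiro theory of three-manifolds}, Algebr. Geom. Topol. 3 (2003) 1139--1166.

\bibitem{Survey} G.~Massuyeau, \emph{Surgery equivalence relations for 3-manifolds}, arXiv:2301.12428.

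\bibitem{MM} G.~Massuyeau, J.-B.~Meilhan, \emph{Characterization of $Y_2$-equivalence for homology cylinders}, J. Knot Theory Ramifications 12 (2003) 493--522.

\bibitem{Matveev} S.~Matveev, \emph{Generalized surgery of three-dimensional manifolds and representations of homology spheres}, Math. Notes 42 (1987) 651--656.

\bibitem{MS} J.~Morgan, D.~Sullivan, \emph{The transversality characteristic class and linking cycles in surgery theory}, Ann. of Math. 99 (1974) 463--544.

\bibitem{Serre} J.-P.~Serre, \emph{A course in arithmetic}, Graduate Texts in Math. 7, Springer (1973).

\end{thebibliography}

\end{document}
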